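\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lc}{\operatorname{lc}}

\title{Strongly NIP profinite groups without the fullness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study profinite groups with a uniformly definable basis of open subgroups, making no assumption on the basis. We classify, up to finite index, the groups for which such a structure can be strongly NIP. They are the direct products of finitely many compact $p$-adic analytic groups, an abelian group with finitely generated Sylow subgroups, and a countably based abelian group of finite exponent. This was known when the basis contains all open subgroups (Macpherson and Tent) and in the dp-minimal case (Clausen). The hypothesis cannot be weakened to NIP, even for 2-generator pro-$p$ groups: we show that $C_p\wr\Z_p$ is NIP for a suitable basis. However, every NIP profinite group is virtually pronilpotent.
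\end{abstract}

\section{Introduction}

Let $G$ be a profinite group, and let $\{K_i:i\in I\}$ be open subgroups forming a basis of neighbourhoods of $1$. Following Macpherson and Tent \cite{MT}, we form the 2-sorted structure $\mathcal{G}=(G,I)$, which carries the group operation, the relation $x\in K_i$, and the ordering of $I$ by reverse inclusion. We call $\mathcal{G}$ a {\em presentation} of $G$. It is {\em full} if every open subgroup occurs among the $K_i$.

A theory is {\em NIP} if every uniformly definable family of sets has finite VC-dimension. It is {\em strong} if it has no inp-pattern of infinite depth (see Section 2), and {\em strongly NIP}, or strongly dependent, if it is both strong and NIP. We have
$$\text{finite dp-rank}\ \Rightarrow\ \text{strongly NIP}\ \Rightarrow\ \text{NIP}\ \Rightarrow\ \text{NTP}_2 .$$
In \cite{MT}, `strongly NIP' means that every type has finite dp-rank. That condition lies between the first two above, so our results hold on either reading.

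The main theorem of \cite{MT} says that these conditions coincide for full presentations, and hold exactly when $G$ is virtually a direct product of finitely many compact $p$-adic analytic groups. See also \cite{CT}. Fullness is used throughout that proof, and the authors remark on the difficulty of doing without it. For arbitrary presentations they show that NIP implies virtual prosolubility. Clausen \cite{Cl} later classified the dp-minimal presentations up to finite index; the groups which occur are virtually abelian. Our main result removes both restrictions.

\begin{theorem}\label{main}
The following are equivalent for a profinite group $G$.
\begin{enumerate}
\item $G$ has an open subgroup $P_1\times\dots\times P_d\times A\times B$, where the $P_i$ are compact $p_i$-adic analytic groups for distinct primes $p_i$, the group $A$ is abelian with finitely generated Sylow subgroups, and $B$ is a countably based abelian group of finite exponent.
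\item Some open subgroup of $G$ has a presentation of finite dp-rank.
\item Some open subgroup of $G$ has a strongly NIP presentation.
\end{enumerate}
\end{theorem}

Here `finitely generated' is meant topologically. The implication $(2.\Rightarrow3.)$ is immediate, and $(1.\Rightarrow2.)$ rests largely on \cite{MT,Cl}. The substance is $(3.\Rightarrow1.)$. The passage to an open subgroup cannot be avoided (Remark~\ref{open}). For finitely generated pro-$p$ groups it is unnecessary, and so is NIP.

\begin{theorem}\label{fg}
A finitely generated pro-$p$ group has a strong presentation if and only if it is $p$-adic analytic.
\end{theorem}

It is natural to hope that NIP alone would suffice here, as it does for full presentations. This is false.

\begin{theorem}\label{wreath}
The pro-$p$ wreath product $C_p\wr\Z_p$, which is $2$-generated and not $p$-adic analytic, has an NIP presentation in which $I$ is totally ordered.
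\end{theorem}

Part of the structure theory does survive under NIP. The next result strengthens the virtual prosolubility mentioned above.

\begin{theorem}\label{pronil}
If $G$ has an NIP presentation, then $G$ has an open pronilpotent subgroup all but finitely many of whose Sylow subgroups are abelian.
\end{theorem}

In \cite[Example 1.4]{MT} it is asked whether two particular groups have NIP presentations. The first is $C_p\wr\Z_p$, which does. The second is a group $(\prod_i C_{q_i})\rtimes\Z_p$ which is not virtually pronilpotent, so by Theorem~\ref{pronil} it does not. Theorem~\ref{wreath} also gives a finitely generated pro-$p$ example for the problem of Chatzidakis in \cite[Problem 5.2]{MT}, to add to the abelian examples in \cite{Cl}.

Section 2 collects background and proves chain conditions. Theorem~\ref{pronil} is proved in Section 3. In Section 4 we show that definable bilinear maps of profinite abelian groups of finite exponent vanish near $0$; otherwise a local field of positive characteristic would appear. Section 5 contains an analogue of Zilber's indecomposability theorem and the proofs of Theorems~\ref{main} and~\ref{fg}. Theorem~\ref{wreath} is proved in Section 6, and Section 7 records what remains open.

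\section{Background}

We refer to \cite{Si} for NIP theories and to \cite{DDMS} for pro-$p$ groups. `Definable' allows parameters and imaginaries. A {\em definable profinite group} in a structure $\mathcal{M}$ is a profinite group which is definable, together with a definable family $(K_i)$ of open subgroups forming a basis at $1$. Closed definable subgroups, and quotients by closed definable normal subgroups, are again of this kind. Every open subgroup is definable, and the normal cores of the $K_i$ form another definable basis.

By an {\em infinite pattern} we mean an infinite family of formulas $\phi_j(x,y_j)$ with the following property. Given any $s$ of the formulas, one can choose $s$ instances of each, so that instances of the same formula are pairwise disjoint, while any selection of one instance of each formula has a common solution. A strong structure has no infinite pattern, whatever the sort of $x$; see \cite{Ch}.

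A finite family of subgroups is {\em irredundant} if omitting any member enlarges its intersection. The {\em Shelah expansion} of a structure is obtained by naming all externally definable sets.

\begin{fact}\label{mt}
Let $\mathcal{M}$ be NIP.

(i) (Baldwin--Saxl, \cite[Theorem 2.13]{Si}.) In a uniformly definable family of subgroups, the irredundant subfamilies have bounded size.

(ii) (Shelah, \cite[3.23, 3.24]{Si}.) The Shelah expansion of $\mathcal{M}$ has quantifier elimination and is NIP. It is strongly NIP if $\mathcal{M}$ is.
\end{fact}

The last assertion follows from quantifier elimination, since each finite part of an ict-pattern for the expansion can be realised in $\mathcal{M}$. By (i), a uniformly definable family contains only finitely many subgroups of each finite index. In particular, a definable profinite group in an NIP structure is countably based.

The {\em rank} of a profinite group is the supremum of the minimal numbers of generators of its closed subgroups. A pro-$p$ group is $p$-adic analytic if and only if it has finite rank.

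\begin{fact}\label{gp}
(i) (Zelmanov \cite{Z}.) Torsion profinite groups are locally finite.

(ii) (\cite[Theorem 3.17]{DDMS}.) A pro-$p$ group which is a product of finitely many procyclic subgroups has finite rank.

(iii) There is a function $f$, independent of $p$, such that a finite $p$-group whose elementary abelian normal subgroups have rank at most $r$ has rank at most $f(r)$.
\end{fact}

For (iii), a maximal abelian normal subgroup is self-centralising and has rank at most $r$, and a $p$-group of its automorphisms has rank at most $r(5r-1)/2$ by \cite{Ro}.

Fix a non-principal ultrafilter on $\mathbb{N}$. The phrase `almost all $n$', and limits of sequences, refer to this ultrafilter. A sequence of indices is {\em bounded} if some integer bounds almost all its terms. For closed subgroups $H_n$ of a profinite group, $\lim H_n$ is the closed subgroup $H$ such that, for each open normal $N$, we have $HN=H_nN$ for almost all $n$.

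\begin{lemma}\label{rigid}
Let $G$ be a definable profinite group in an NIP structure. Let the $H_n$ be uniformly definable closed subgroups, and let $U$ be any closed subgroup, not necessarily definable. If $\lim (H_n\cap U)=U$, then $U\leq H_n$ for almost all $n$.
\end{lemma}

\begin{proof}
Suppose not. For each open normal $L$ there is $n$ with $U=(H_n\cap U)(L\cap U)$ and $U\not\leq H_n$. Both properties persist when $H_n$ is multiplied by a small enough basic open normal subgroup. So we can choose uniformly definable open subgroups $E_1,E_2,\dots$ and open normal subgroups $L_1\geq L_2\geq\cdots$ with
$$U=(E_n\cap U)(L_n\cap U),\qquad U\not\leq E_n,\qquad L_{n+1}\leq E_n .$$
Given $j\leq s$, take $g\in (L_j\cap U)\setminus E_j$. Then $g\in E_n$ for $n<j$. For $n=j+1,\dots,s$ in turn, multiply $g$ on the right by an element of $L_n\cap U$ to bring it into $E_n$. This does not affect membership of the earlier groups. Thus $E_1,\dots,E_s$ is irredundant for every $s$, contradicting Fact~\ref{mt}(i).
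\end{proof}

A definable profinite group is {\em minimal} if it is infinite and each closed definable subgroup is finite or open.

\begin{lemma}\label{limit}
Let $V$ be a minimal definable profinite group in the Shelah expansion of an NIP structure, and let the $H_n$ be uniformly definable closed subgroups. Then either $\lim H_n$ is finite, or almost all $H_n$ equal one fixed open subgroup.
\end{lemma}

\begin{proof}
The set of $(x,i)$ such that $x\in H_nK_i$ for almost all $n$ is externally definable in the original structure, by quantifier elimination and compactness. So it is definable, and quantifying over $i$ shows that $H=\lim H_n$ is definable. If $H$ is infinite then it is open. In that case $H_n\leq H$ for almost all $n$, and Lemma~\ref{rigid} gives equality.
\end{proof}

The next lemma builds patterns at successively finer scales. Arguments of this kind are familiar for strong ordered groups and uniform structures \cite{DG,AG}. Related chain conditions for strong groups appear in \cite{CKS}.

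\begin{lemma}\label{pattern}
Let $G$ be a definable profinite group in a strong structure, and $J$ an infinite linear order. There are no closed definable sets $X_j\subseteq G$ and sets $B_j\subseteq G$, for $j\in J$, with $1\in X_j$ and the following properties.

(a) For each open subgroup $N$, there are infinitely many $b\in B_j\cap N$ for which the sets $X_jb$ are pairwise disjoint.

(b) If $j_1<\dots<j_l<j$, then $(B_{j_1}\cap N)\cdots(B_{j_l}\cap N)\subseteq X_j$ for some open subgroup $N$.
\end{lemma}

\begin{proof}
We show that the formulas $x\in X_jyK_z$ form an infinite pattern. Given $j_1<\dots<j_s$, take $N_0$ satisfying (b) for all initial segments. For $k=1,\dots,s$ in turn, choose $b_{k1},\dots,b_{ks}\in B_{j_k}\cap N_{k-1}$ with the sets $X_{j_k}b_{kl}$ pairwise disjoint. By compactness there is a basic open subgroup $N_k\leq N_{k-1}$ such that the sets $X_{j_k}b_{kl}N_k$ are still pairwise disjoint. Any product $b_{1l_1}\cdots b_{sl_s}$ lies in $X_{j_k}b_{kl_k}N_k$ for every $k$.
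\end{proof}

For closed subgroups, write $H\prec H'$ if $H\cap H'$ is open in $H$ but not in $H'$.

\begin{lemma}\label{chain}
In a definable profinite group in a strong structure, there is no infinite ascending or descending $\prec$-chain of closed definable subgroups.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{pattern} to the consecutive pairs $X_j\prec B_j$ of such a chain.
\end{proof}

\section{Proof of Theorem~\ref{pronil}.}

Let $G$ have an NIP presentation. By \cite[Proposition 5.1]{MT} it has an open prosoluble subgroup, so we may assume that $G$ is prosoluble. Choose a descending basis $N_1\geq N_2\geq\cdots$ of uniformly definable open normal subgroups. Write $F(H)$ for the Fitting subgroup of a finite group $H$.

\medskip

{\em Claim 1. The groups $H=G/N_j$ have bounded Fitting height.}

{\em Proof.} By Fact~\ref{mt}(i) there is a bound $k$, independent of $j$, on the size of an irredundant family of centralisers of elements of $H$. Put $F=F(H)$, fix a prime $p$, and let $Q=O_{p'}(F)$. Let $P$ be a Sylow $p$-subgroup of the preimage of $O_p(H/F)$. Then $QP$ is normal in $H$, so $C_P(Q)=O_p(F)$. Hence $O_p(H/F)\cong P/O_p(F)$ acts faithfully on $Q$.

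Let $E\leq P/O_p(F)$ be elementary abelian of rank $r$. By coprime action, $Q$ is generated by elements whose stabilisers in $E$ have index at most $p$; see \cite[Chapter 8]{KS}. These stabilisers intersect trivially, so some $r$ of them are irredundant. The corresponding centralisers in $H$ are then irredundant, so $r\leq k$.

By Fact~\ref{gp}(iii), the Sylow subgroups of $F(\bar H)$ have rank at most $f(k)$, where $\bar H=H/F$. By Gasch\"utz's theorem, $\bar H/F(\bar H)$ acts faithfully on $F(\bar H)/\Phi(\bar H)$, which is a product of elementary abelian groups. So it embeds in a product of groups ${\rm GL}_{f(k)}(\F_p)$. By Zassenhaus's theorem, soluble linear groups of bounded degree have bounded derived length. The claim follows.

\medskip

{\em Claim 2. Let $F$ be a closed normal pronilpotent subgroup of $G$. There is an open normal subgroup $N$ such that, for every prime $p$, each $p$-element of $N$ centralises $O_{p'}(F)$.}

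{\em Proof.} Otherwise there are primes $p_n\neq q_n$ and $p_n$-elements $x_n\in N_n$ not centralising $O_{q_n}(F)$. Passing to a subsequence, we may assume that $p_m\neq q_n$ for all $m,n$. Let $U$ be the closed subgroup generated by the $O_{q_n}(F)$. Each $x_n$ acts coprimely on $U$ and trivially on $U/(U\cap N_n)$. So $U=C_U(x_n)(U\cap N_n)$. By Lemma~\ref{rigid}, almost all $x_n$ centralise $U$, a contradiction.

\medskip

By Claim 1 there is a series $1=F_0\leq F_1\leq\dots\leq F_h=G$ of closed normal subgroups with pronilpotent factors. If $h\geq2$, take $N$ as in Claim 2 for $F_1$. Let $P$ be a Sylow $p$-subgroup of $F_2\cap N$. Then $P(F_1\cap N)=P\times O_{p'}(F_1\cap N)$ is normal in $F_2\cap N$, and hence so is $P$. Thus $F_2\cap N$ is pronilpotent, and $N$ has such a series of length $h-1$. By induction we may assume that $G$ is pronilpotent.

Finally, non-central elements from distinct Sylow subgroups of $G$ have irredundant centralisers. By Fact~\ref{mt}(i), only finitely many Sylow subgroups are non-abelian. \hfill$\Box$

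\section{Bilinear maps of finite exponent}

In this section we work in the Shelah expansion of a strongly NIP structure, and write groups additively.

\begin{proposition}\label{bilinear}
Let $Y,V,W$ be definable profinite abelian groups of finite exponent, and let $Y\times V\to W$, $(y,v)\mapsto yv$, be definable, continuous and bi-additive. Then $Y_0V_0=0$ for some open subgroups $Y_0\leq Y$ and $V_0\leq V$.
\end{proposition}

We use the classical device of a division ring of definable quasi-endomorphisms. The main task is to show that this ring is locally compact. The final contradiction is a version of the fact that strongly dependent fields are perfect.

\begin{proof}
By Lemma~\ref{chain}, each of the three groups has a finite series of closed definable subgroups with minimal or finite factors. Call the least possible number of minimal factors the {\em length}. We use induction on the sum of the lengths. The result is clear if one of the groups is finite.

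If $Y$ has length at least 2, choose $Y'$ such that $Y'$ and $Y/Y'$ are both shorter. By induction $Y'_0V_0=0$ for some open $Y_0'\leq Y'$ and $V_0\leq V$, and induction applies again to the induced map on $Y/Y_0'\times V_0$. The same works for $V$. For $W$, apply induction first to a quotient $W/W'$ and then to $W'$. So we may assume that $Y,V,W$ are minimal. Suppose that the conclusion fails.

Consider a definable continuous homomorphism from an open subgroup of one of these groups to another. By minimality it either vanishes on an open subgroup, or restricts to an isomorphism between open subgroups. Hence the germs at $0$ of such maps from $W$ to $W$ form a division ring $\D$. It has some characteristic $p>0$, since $W$ has finite exponent.

If every map $v\mapsto yv$ vanished on an open subgroup, Baire's theorem would give the conclusion of the proposition. So one of these maps is an isomorphism between open subgroups. Shrinking $V$, we use it to identify $V$ with an open subgroup of $W$. Let $T_y\in\D$ be the germ of $v\mapsto yv$.

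Call a sequence $(e_n)$ in $V$ {\em good} if $e_n\to0$ and $Ye_n$ is open in $W$ for almost all $n$. Good sequences exist, by the same use of Baire's theorem with $Y$ and $V$ interchanged. Below, $L$ and $L'$ denote open subgroups of $Y$.

\medskip

{\em Claim 1. Let $\phi_n,\psi_n:Y\to W$ be uniformly definable continuous homomorphisms whose images tend to $0$. Then $\phi_nY\cap\psi_nY$ has bounded index in $\phi_nY$ or in $\psi_nY$.}

{\em Proof.} Otherwise, by Lemma~\ref{limit}, the subgroups $\phi_n^{-1}(\psi_nY)$ and $\psi_n^{-1}(\phi_nY)$ have finite limits. Take an open $Y'\leq Y$ meeting both limits trivially. Take a definable isomorphism $\iota$ from an open subgroup of $W$ onto an open subgroup of $Y'$; one is obtained by locally inverting $y\mapsto ye$, where $Ye$ is open. For almost all $n$ we have a homomorphism
$$\theta_n:Y'\times Y'\to Y',\qquad \theta_n(x,x')=\iota(\phi_nx+\psi_nx').$$
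Given $L\leq Y'$, the kernel of $\theta_n$ lies in $L\times L$ for almost all $n$. By compactness there are therefore $n$ and $L'\leq L$ with $\theta_n^{-1}(L')\subseteq L\times L$.

Given $s$, choose an open $L_{s+1}\leq Y'$ and $b_1,\dots,b_s\in Y'$ in distinct cosets of it. For $j=s,\dots,1$ in turn, choose $\theta^{(j)}$ among the $\theta_n$ and an open $L_j\leq L_{j+1}$ with $(\theta^{(j)})^{-1}(L_j)\subseteq L_{j+1}\times L_{j+1}$. Define homomorphisms
$$\Theta_j(x_1,\dots,x_j,x')=\theta^{(1)}(x_1,\theta^{(2)}(x_2,\dots,\theta^{(j)}(x_j,x')\dots)).$$
If $\Theta_j(x_1,\dots,x_j,x')=0$ then $x_j\in L_{j+1}\leq L_{s+1}$. So for fixed $j$ the sets
$$X_{jl}=\Theta_j\big((Y')^{j-1}\times\{b_l\}\times Y'\big)\qquad(1\leq l\leq s)$$
are pairwise disjoint. They are instances of a formula depending only on $j$. The element $\Theta_s(b_{l_1},\dots,b_{l_s},0)$ lies in $X_{jl_j}$ for all $j$. This is an infinite pattern, a contradiction.

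\medskip

Fix a good sequence $(e_n)$. For $\psi_n$ as in Claim 1, we note the following.
\begin{quote}
$(*)$ If $|\psi_nY:\psi_nY\cap Ye_n|$ is bounded, then for each $L$ there is $L'$ with $\psi_n(L')\subseteq Le_n$ for almost all $n$.
\end{quote}
Indeed, the subgroups $\psi_n^{-1}(Le_n)$ are closed, uniformly definable and of bounded index. So almost all of them equal one open subgroup.

Let $0\neq S\in\D$. Then $|W:S(Ye_n)|/|W:Ye_n|$ is constant for almost all $n$. By Claim 1, applied to $y\mapsto ye_n$ and $y\mapsto S(ye_n)$, the intersection of $Ye_n$ and $S(Ye_n)$ has bounded index in one of these groups, and hence in both. So $(*)$ gives, for all $S\in\D$:
\begin{quote}
$(**)$ For each $L$ there is $L'$ with $S(L'e_n)\subseteq Le_n$ for almost all $n$.
\end{quote}

{\em Claim 2. The homomorphism $T:Y\to\D$ has finite kernel. If $R\in\D$ and $Re_n\in Le_n$ for almost all $n$, then $R\in T(L)$.}

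{\em Proof.} Call a sequence $(w_n)$ in $W$ {\em negligible} if, for each $L$, we have $w_n\in Le_n$ for almost all $n$. By $(**)$,
$$\mathfrak{a}=\{S\in\D:(Se_n)\text{ is negligible}\}$$
is a left ideal of $\D$. Let $Y_0$ be the limit of the kernels of the maps $y\mapsto ye_n$. These kernels are not open, so $Y_0$ is finite by Lemma~\ref{limit}. Now $T_y\in\mathfrak{a}$ if and only if $y\in Y_0+L$ for all $L$, that is, $y\in Y_0$. So $\mathfrak{a}$ is a proper left ideal. Hence $\mathfrak{a}=0$ and $\ker T=Y_0$.

If $Re_n=y_ne_n$ with $y_n\in L$, put $y=\lim y_n\in L$. The sequence $(R-T_y)e_n=(y_n-y)e_n$ is negligible, so $R=T_y$.

\medskip

Shrinking $Y$, we may use $T$ to identify it with an additive subgroup of $\D$. Give $\D$ the group topology in which $Y$ is a compact open subgroup. Equality of germs is definable, by quantifying over the basis of $W$. So polynomial equations between elements of $Y$, with fixed coefficients in $\D$, are definable conditions.

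\medskip

{\em Claim 3. Multiplication in $\D$ is separately continuous.}

{\em Proof.} By $(**)$ and Claim 2, for each $S$ and $L$ there is $L'$ with $SL'\subseteq L$. So left multiplications are continuous.

Let $S\neq0$, put $e'_n=Se_n$, and apply Claim 1 to $y\mapsto ye_n$ and $y\mapsto ye_n'$. If $|Ye'_n:Ye_n'\cap Ye_n|$ is bounded, then $(*)$ and Claim 2 show that right multiplication by $S$ is continuous. Otherwise $|Ye_n:Ye_n'\cap Ye_n|$ is bounded. Then $(e'_n)$ is good, and the same argument with $(e_n')$ in place of $(e_n)$ shows that right multiplication by $S^{-1}$ is continuous. In either case the continuous map restricts to a definable injection of an open subgroup of $Y$ into $Y$. By minimality it is an open map, so its inverse is continuous as well.

\medskip

By Ellis's theorem \cite{E}, a locally compact Hausdorff group with separately continuous multiplication is a topological group. This applies to $\D^\times$. The identity $xy=(1+x)(1+y)-1-x-y$ then gives joint continuity at $(0,0)$, and hence everywhere. So $\D$ is a non-discrete locally compact division ring of characteristic $p$. Its centre $k$ is therefore a local field $\F_q((t))$; see \cite[Chapter I]{W}.

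Each $S\in\D$ satisfies $Sy\in Y$ for some non-zero $y\in Y$. So $k\cap Y$ consists of the elements of $Y$ commuting with all of $Y$, and is definable. For small $L$, the set $\{z^p:z\in k\cap L\}$ is an infinite closed definable subgroup of $Y$. It is not open, because the $p$th powers are not open in $k$. This contradicts the minimality of $Y$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{fg}.}

Call a pronilpotent group {\em thin} if each of its Sylow subgroups has finite rank. The proof of the next result is modelled on Zilber's indecomposability theorem, with Lemma~\ref{pattern} taking the place of Morley rank.

\begin{proposition}\label{thin}
Let $G$ be a countably based pronilpotent definable profinite group in a strong structure. Then $G$ has a thin closed definable normal subgroup $U$ such that $G/U$ is torsion.
\end{proposition}

\begin{proof}
Let $\mathcal{A}$ be the set of thin closed definable abelian subgroups. By a {\em product} we mean a set $A_1\cdots A_k$ with all $A_i\in\mathcal{A}$. Products are closed and definable, and the class of products is closed under multiplication, inversion and conjugation.

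We claim that there is a product $X$ such that every product is covered by finitely many right translates of $D=X^{-1}X$. If not, then for each product $X$ there is a product $X'$ containing elements $b_1,b_2,\dots$ with the sets $Xb_l$ pairwise disjoint. For any open normal $N$, infinitely many $b_l$ lie in a single coset $Nb_m$, and the corresponding elements $b_lb_m^{-1}$ lie in $X'X'^{-1}\cap N$. Start from $X_1=\{1\}$, and put $B_j=X_j'X_j'^{-1}$ and $X_{j+1}=X_jB_j$. These sets contradict Lemma~\ref{pattern}.

The translates $Dg$ are closed, and those containing $1$ lie in $D^2$. So for each product $X'$ there is an open normal $N$ with $X'\cap N\subseteq D^2$. Taking $X'=D^4$, we find that $U_0=D^2\cap N$ is a closed definable subgroup. It contains a neighbourhood of $1$ in every product.

Let $N_1\geq N_2\geq\cdots$ be a basis of open normal subgroups. Each conjugate of $U_0$ lies in a product, so the closed sets $F_n=\{g:(U_0\cap N_n)^g\subseteq U_0\}$ cover $G$. By Baire's theorem $G=F_nh_1\cup\dots\cup F_nh_k$ for some $n$ and $h_1,\dots,h_k$. Choose $m\geq n$ with all $h_l\in F_m$. For $g\in F_nh_l$ we have
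$$(U_0\cap N_m)^g\subseteq U_0^{h_l}\cap N_m\subseteq U_0 .$$
Thus $U=U_0\cap N_m$ is normal. Also $A\cap U$ is open in $A$ for every $A\in\mathcal{A}$.

Write $D^2=A_1\cdots A_k$ and split each $A_i$ into finitely many cosets of $A_i\cap U$. This shows that $U$ is a finite union of sets $uA_1'\cdots A_k'$, where $u\in U$ and $A'_i\leq U$ is conjugate to $A_i\cap U$. Hence $U$ is a product of finitely many thin abelian subgroups. Projecting to each Sylow subgroup and using Fact~\ref{gp}(ii), we see that $U$ is thin.

Finally let $g\in G$, and let $A=Z(C_G(g))$, a closed definable abelian group containing $g$. Write $A^m$ for its subgroup of $m$th powers. By Lemma~\ref{chain}, applied to the groups $A^{n!}$, there is $m$ such that $A^m/A^{mp}$ is finite for every prime $p$. So $A^m\in\mathcal{A}$, and some positive power of $g$ lies in $U$.
\end{proof}

{\em Proof of Theorem~\ref{fg}.} Let $G$ be a finitely generated pro-$p$ group with a strong presentation, and take $U$ from Proposition~\ref{thin}. By Fact~\ref{gp}(i), $G/U$ is finite. So $G$ has finite rank and is $p$-adic analytic. The converse follows from \cite[Theorem 1.1]{MT}. \hfill$\Box$

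\begin{lemma}\label{torsion}
Let $G$ be a torsion pronilpotent definable profinite group in the Shelah expansion of a strongly NIP structure. Then $G$ is virtually abelian.
\end{lemma}

\begin{proof}
We first show that if $G$ is infinite, then some open subgroup has infinite centre. As $G$ is torsion it involves only finitely many primes, so it has an infinite Sylow $p$-subgroup $P$. By Fact~\ref{gp}(i), $G$ is locally finite.

Suppose that $C_P(F)$ is finite for some finite $F\leq P$. Let $H$ be a finite subgroup with $F\leq H\leq P$, and let $E$ be an elementary abelian normal subgroup of $H$. The $\F_pF$-module $E$ embeds in the injective hull of its socle $C_E(F)$, so $\dim E\leq|F|\dim C_E(F)$. By Fact~\ref{gp}(iii), these groups $H$ have bounded rank. Every finite continuous quotient of $P$ is an image of such an $H$. So $P$ is finitely generated, and hence finite, a contradiction. It follows that every finite subgroup of $G$ has infinite centraliser.

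By Lemma~\ref{chain}, choose a finite subgroup $F$ such that $C_G(F')$ is open in $C=C_G(F)$ for all finite $F'\geq F$. Every element of $G$ then centralises an open subgroup of $C$. By Baire's theorem, some open subgroup of $G$ centralises an open subgroup of $C$. That subgroup of $G$ has infinite centre.

Now, by Lemma~\ref{chain}, choose an open $G_0\leq G$ such that no open $G_2\leq G_0$ has $Z(G_0)\prec Z(G_2)$. Put $Z=Z(G_0)$, and suppose that $G_0/Z$ is infinite. By the first part it has an open subgroup $G_1/Z$ with infinite centre $V/Z$. Commutation induces a definable continuous bi-additive map
$$G_1/C_{G_1}(V)\times V/Z\longrightarrow Z.$$
All three groups are abelian and torsion, so have finite exponent. By Proposition~\ref{bilinear}, some open $G_2\leq G_1$ centralises an open subgroup of $V$. Then $Z\prec Z(G_2)$, a contradiction. So $Z$ is open.
\end{proof}

{\em Proof of Theorem~\ref{main}} $(3.\Rightarrow1.)$. We may assume that $G$ has a strongly NIP presentation, and we work in its Shelah expansion. The group $G$ is countably based. By Theorem~\ref{pronil} we may assume that it is the product of its Sylow subgroups $G_p$, of which only finitely many are non-abelian. By Proposition~\ref{thin} and Lemma~\ref{torsion}, we may also assume that $G/U$ is abelian of finite exponent $m$, for some thin closed normal subgroup $U$. For $p\nmid m$, the group $G_p=U_p$ has finite rank.

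Let $p\mid m$. We use standard facts from \cite[Chapters 4 and 5]{DDMS}: $U_p$ has a characteristic open uniformly powerful subgroup $P$, this subgroup is torsion-free, and its automorphism group has finite rank. The group $G_p/P$ is finite-by-abelian, so it has an open subgroup $H/P$ which is abelian, of exponent $p^a$ say. Put $C=C_H(P)$. Then $H/PC$ is abelian of finite rank and finite exponent, so is finite.

Commutators in $C$ lie in $C\cap P=Z(P)$, which is central in $C$. As $c^{p^a}\in Z(P)$ for $c\in C$, they have order dividing $p^a$, and so are trivial. Hence $c\mapsto c^{p^a}$ is a homomorphism $C\to Z(P)$. Let $B_p$ be its kernel. Since $Z(P)^{p^a}$ has finite index in $Z(P)$, the group $Z(P)B_p$ has finite index in $C$. Also $P\cap B_p=1$. So $P\times B_p$ is open in $G_p$.

Take for the $P_i$ these groups $P$, together with the non-abelian $G_p$ with $p\nmid m$. Let $A$ be the product of the abelian $G_p$ with $p\nmid m$, and let $B=\prod_{p\mid m}B_p$. This gives (1). \hfill$\Box$

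\medskip

For the converse we need one further family of examples. The case where $m$ is prime is treated in \cite{Cl}, using work of Maalouf.

\begin{lemma}\label{free}
Let $R=\Z/m\Z$, and let $K_i\leq R^\omega$ consist of the sequences whose first $i$ entries vanish. This presentation of $R^\omega$ has finite dp-rank.
\end{lemma}

\begin{proof}
For $x\neq0$ let $v(x)$ be the position of the first non-zero entry and $\lc(x)$ that entry. Put $v(0)=\infty$ and $\lc(0)=0$. View an $n$-tuple $\bar x$ as a sequence of columns in $R^n$, and call a position a {\em jump} if its column is not in the span of the earlier ones. There are at most $m^n$ jumps.

Lower unitriangular matrices act as automorphisms fixing $I$. They allow us to alter each column by any combination of earlier columns, and in particular to clear all columns which are not jumps. So the orbit of $\bar x$ is determined by its jumps and by the columns there, modulo the earlier spans. By duality for finite $R$-modules, the span of the first $i$ columns is the annihilator of the set of linear forms $\ell\in R^n$ with $v(\ell\bar x)\geq i$. So the jumps are the finite values $v(\ell\bar x)$, and the remaining data are determined by the order pattern of these values and by the $\lc(\ell\bar x)$.

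Consider tuples with a fixed number of non-zero columns, having prescribed entries. On such tuples, each formula is equivalent to an $(\omega,<)$-formula in the positions of these columns and the variables of sort $I$. This follows by induction on formulas. Indeed, if $x'$ witnesses an existential quantifier, we can clear the non-jump columns of $(\bar x,x')$ outside the support of $\bar x$. This fixes $\bar x$ and leaves boundedly many non-zero columns.

Hence every formula is a Boolean combination of conditions $\lc(\ell\bar x)=c$ and order formulas in the $v(\ell\bar x)$ and the variables of sort $I$. The order formulas reduce to comparisons $\gamma\leq\gamma'+k$, where the constants $0$ and $\infty$ are allowed.

We now count the types of one group element $x$, for finitely many formulas and $N$ tuples of parameters. The relevant forms are $rx-c$, with $r\in R$ and $c$ in a set of size $O(N)$. For each $r$, choose $c_r$ in this set maximising $\gamma_r=v(rx-c_r)$. Then $v(rx-c)=\min(\gamma_r,v(c_r-c))$. Also $\lc(rx-c)$ is $\lc(rx-c_r)$, $\lc(c_r-c)$ or their sum, according as $\gamma_r$ is less than, greater than or equal to $v(c_r-c)$. So the type is determined by the $c_r$, the $\lc(rx-c_r)$, and the positions of the $\gamma_r$, up to bounded distance, relative to each other and to $O(N)$ further values. There are therefore $O(N^{2m})$ types.

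An ict-pattern of depth $k$ would give $N^k$ types over $kN$ tuples. So the group sort has dp-rank at most $2m$. The sort $I$ is the image of $v$, so has finite dp-rank too.
\end{proof}

{\em Proof of Theorem~\ref{main}} $(1.\Rightarrow2.)$. We may assume that each $P_i$ is uniformly powerful. Its full presentation is then interpretable in the dp-minimal structure $\Q_{p_i}^{\rm an}$, by \cite[Section 3]{MT}. By the main theorem of \cite{Cl}, $A$ has a dp-minimal presentation given by a chain of subgroups. By Pontryagin duality and Pr\"ufer's theorem, $B$ is a product of a finite group and finitely many groups $(\Z/m\Z)^\omega$, to which Lemma~\ref{free} applies.

Present the direct product by the products of the basic subgroups. This presentation is interpretable in the disjoint union of the structures above. So it has finite dp-rank, by subadditivity \cite{KOU}. \hfill$\Box$

\section{Proof of Theorem~\ref{wreath}.}

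Let $F=\F_p((t))$, with valuation $v$, and let $\Gamma=\{(1+t)^\lambda:\lambda\in\Z_p\}$. Then $C_p\wr\Z_p\cong\F_p[[t]]\rtimes\Gamma$. This group is 2-generated and has infinite rank. We use the basis
$$K_n=t^{p^n}\F_p[[t]]\rtimes\Gamma^{p^n}\qquad(n\in\omega).$$

Let $\mathcal{S}$ be the structure with sorts $F$ and $\Gamma$ whose atomic formulas are the comparisons $v(\ell)\leq v(\ell')$. Here $\ell,\ell'$ are expressions $a_0+a_1x_1+\dots+a_mx_m$, in which the $x_j$ are variables of sort $F$ and the $a_j$ are polynomials over $\F_p$ in variables of sort $\Gamma$. The equation $\ell=0$ is expressed by $v(0)\leq v(\ell)$. Since $v((1+t)^\lambda-1)=p^{v_p(\lambda)}$, the $K_n$ are the sets
$$\{(x,u):v(x)\geq v(w-1),\ v(u-1)\geq v(w-1)\}\qquad(1\neq w\in\Gamma).$$
So our presentation is interpretable in $\mathcal{S}$, and it suffices to show that $\mathcal{S}$ is NIP.

Fix $\bar y=(y_1,\dots,y_m)\in F^m$ and put $y_0=1$. Let $Z_r=Z_r(\bar y)$ be the set of elements $a^{-1}\sum_{j=0}^m a_jy_j$, where $a\neq0$ and $a,a_0,\dots,a_m$ all lie in the $\F_p$-span of some $r$ elements of $\Gamma$. Let $\Lambda_r$ be the set of non-zero $\F_p$-linear combinations of $r$ elements of $\Gamma$. Sums and differences of elements of $Z_r$, and their multiples by quotients of elements of $\Lambda_r$, lie in $Z_{2r^2}$.

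\begin{lemma}\label{closed}
Each $Z_r$ is closed in $F$.
\end{lemma}

\begin{proof}
Let $z_n\in Z_r$ converge to $z$. Let $\mathbf{a}_n\in\sum_{i=1}^ru_{ni}\F_p^{m+2}$, with $u_{ni}\in\Gamma$, be the vector of coefficients $(a,a_0,\dots,a_m)$ representing $z_n$. Passing to a subsequence, we may assume that $u_{ni}\to u_i$. Then $u_{ni}/u_i\in\Gamma^{q_n}\subseteq\F_p[[t^{q_n}]]$ for powers $q_n$ of $p$ tending to infinity. Hence
$$\mathbf{a}_n=\sum_{l\geq0}t^{lq_n}\mathbf{e}_{nl},\qquad \mathbf{e}_{nl}\in E:=\sum_{i=1}^r u_i\F_p^{m+2}.$$
Consider the linear forms $\pi(a,a_0,\dots,a_m)=a$ and $\sigma(a,a_0,\dots,a_m)=az-\sum a_jy_j$. As $E$ is finite, their non-zero values on $E$ have valuations in some interval $[-C,C]$.

Take $n$ with $q_n>2C$ and $v(z-z_n)>2C$. Let $l_\pi$ be the least $l$ with $\pi(\mathbf{e}_{nl})\neq0$, and define $l_\sigma\leq\infty$ likewise. Non-zero terms with different $l$ have different valuations. So $v(\pi(\mathbf{a}_n))$ is within $C$ of $l_\pi q_n$, and similarly for $\sigma$. Since $\sigma(\mathbf{a}_n)=(z-z_n)\pi(\mathbf{a}_n)$, it follows that $l_\sigma>l_\pi$. Thus $\mathbf{e}=\mathbf{e}_{nl_\pi}$ has $\pi(\mathbf{e})\neq0$ and $\sigma(\mathbf{e})=0$, which shows that $z\in Z_r$.
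\end{proof}

Call a formula {\em bounded} if all its quantifiers range over $\Gamma$.

\begin{lemma}\label{bounded}
Every formula is equivalent in $\mathcal{S}$ to a bounded formula.
\end{lemma}

\begin{proof}
Let $\theta(x,\bar y,\bar u)$ be bounded, with $x,\bar y$ of sort $F$ and $\bar u$ of sort $\Gamma$. We show that if $\theta$ has a solution $x$, then it has one in $Z_{r''}(\bar y)$, where $r''$ depends only on $\theta$. The quantifier $\exists x$ can then be replaced by a finite disjunction and $r''$ quantifiers over $\Gamma$. After clearing denominators, the result is a bounded formula.

Let $r$ exceed the number of monomials in $\theta$. For any values of the free and bound variables of sort $\Gamma$, each expression $\ell$ in $\theta$ is either an element of $Z_r$ independent of $x$, or has the form $a(x-z)$ with $a\in\Lambda_r$ and $z\in Z_r$. Let $x\notin Z_r$ satisfy $\theta$. By Lemma~\ref{closed} there is $z_0\in Z_r$ for which $\gamma=v(x-z_0)$ is maximal. Then
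\begin{equation}\label{near}
v(x-z)=\min(\gamma,v(z_0-z))\qquad\text{for all }z\in Z_r .
\end{equation}
Choose $r'$, depending only on $r$, so that $Z_{r'}$ contains $(a/b)(z-z')$ for all $a,b\in\Lambda_r$ and $z,z'\in Z_r$. Let $\Delta\subseteq\Z$ be the set of valuations of non-zero elements of $Z_{r'}$; it contains $0$. Given (\ref{near}), the truth values of the atomic subformulas of $\theta$, for all values of the variables of sort $\Gamma$, depend only on how $\gamma$ compares with the elements of $\Delta$.

If $\gamma\in\Delta$, choose $w\in Z_{r'}$ with the same leading term as $x-z_0$, and put $x'=z_0+w$. Then $v(x'-z)=v(x-z)$ for all $z\in Z_r$.

If $\gamma\notin\Delta$, there is $w\in Z_{r'}$ such that $\gamma'=v(w)\pm1$ lies in the same gap of $\Delta$ as $\gamma$, for one choice of sign. Put $x'=z_0+t^{\pm1}w$. Since $\gamma'\notin\Delta$, equation (\ref{near}) holds for $x'$ and $\gamma'$.

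In both cases $x'$ satisfies $\theta$. As $t=(1+t)-1\in\Lambda_2$, it lies in $Z_{r''}$ for some $r''$ depending only on $r$.
\end{proof}

Let $\Gamma_{\rm ind}$ be the set $\Gamma$ with all relations on it that are $\emptyset$-definable in $\mathcal{S}$.

\begin{lemma}\label{induced}
The map $\lambda\mapsto(1+t)^\lambda$ interprets $\Gamma_{\rm ind}$ in the field $\Q_p$. In particular $\Gamma_{\rm ind}$ is NIP.
\end{lemma}

\begin{proof}
By Lemma~\ref{bounded} it suffices to treat atomic formulas. So we must compare the valuations of sums $g=\sum_{i=1}^r\epsilon_i(1+t)^{\lambda_i}$, with the same exponents $\lambda_i$ and different fixed coefficients $\epsilon_i\in\F_p$.

The {\em shape} of $\bar\lambda$ records which differences $\lambda_i-\lambda_j$ vanish, the order pattern of their $p$-adic valuations, and the first non-zero $p$-adic digit of each non-zero difference. There are finitely many shapes, and each is definable in $\Q_p$. Let $n_1<\dots<n_s$ be the finite values of $v_p(\lambda_i-\lambda_j)$. We claim that $g$ is either zero or has leading term
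$$c\,t^{d_1p^{n_1}+\dots+d_sp^{n_s}}\qquad(0\leq d_k<p),$$
and that the case which occurs, the coefficient $c$ and the digits $d_k$ depend only on $\bar\epsilon$ and the shape. The lemma follows, since valuations are then compared by comparing digits.

We use induction on $r$. The claim is clear if $s=0$. Otherwise put $q=p^{n_1}$. Dividing by $(1+t)^{\lambda_1}$ does not change the leading term, so assume that $\lambda_1=0$. Grouping the indices according to $\lambda_i/q$ modulo $p$, which is determined by the shape, gives
$$g=\sum_{j=0}^{p-1}(1+t^q)^jg_j,\qquad g_j=\sum_{\lambda_i/q\equiv j}\epsilon_i(1+t)^{\lambda_i-jq}\in\F_p[[t^{pq}]].$$
Each $g_j$ has fewer than $r$ terms, so the claim holds for it, with digits only at $n_2,\dots,n_s$. If all $g_j$ vanish, so does $g$. Otherwise let $e$ be their least valuation and $c_j$ the coefficient of $t^e$ in $g_j$. Then
$$g\equiv t^e\sum_j c_j(1+t^q)^j\pmod{t^{e+pq}}.$$
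The sum is a non-zero polynomial in $t^q$ of degree less than $p$. Its lowest term gives $c$ and $d_1$.
\end{proof}

The rest of the proof is the argument of Chernikov and Simon for bounded formulas \cite[Section 2]{CS}. We give it in full because our setting differs slightly from theirs. Atomic formulas of $\mathcal{S}$ are NIP, being quantifier-free formulas in a subfield of an algebraically closed valued field. We use \cite[Corollary 1.3]{CS}: the trace on a named set of an instance of an NIP formula is also the trace of a formula whose parameters lie in the named set of an elementary extension.

First, every formula $\chi(\bar u;\bar x)$ with $\bar u$ of sort $\Gamma$ is NIP. To see this, work in any elementary extension of $\mathcal{S}$, and let $\bar c$ be a tuple there. By the result just quoted, the relations on $\Gamma$ given by atomic formulas with parameters $\bar c$ are externally definable in $\Gamma_{\rm ind}$. By Lemmas~\ref{bounded} and~\ref{induced} and Fact~\ref{mt}(ii), so is $\chi(\bar u;\bar c)$. As $\Gamma_{\rm ind}$ is NIP, this relation cannot alternate infinitely often along an indiscernible sequence.

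Now we show by induction that all bounded formulas are NIP. Boolean combinations preserve NIP. So suppose that $\psi(x,u;y)$ is NIP but $\exists u\in\Gamma\,\psi$ is not, where $x$ and $y$ are tuples. There are an indiscernible sequence $(a_i)$ and a tuple $c$ such that $\exists u\,\psi(a_i,u;c)$ holds exactly for even $i$. We may choose witnesses $b_i$, for even $i$, so that the sequence of pairs $(a_i,b_i)$ is indiscernible.

Let $\delta(x_0,u_0,\dots,x_{2n},u_{2n})$ say that there is no $y$ for which $\psi(x_j,u_j;y)$ holds exactly for even $j$. As $\psi$ is NIP, we can fix $n$ so that $\delta$ holds along every increasing sequence of these pairs. Let $\chi$ be $\exists u_1u_3\dots u_{2n-1}\in\Gamma\ \delta$. By the previous paragraph, $\chi$ is NIP with respect to the partition $(u_0,u_2,\dots,u_{2n};\,x_0,\dots,x_{2n})$.

Take a large even $N$, and for $0<k<N$ put
$$\bar a^{(k)}=(a_0,a_k,a_N,a_{N+k},\dots,a_{(n-1)N+k},a_{nN}).$$
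These tuples form part of an indiscernible sequence, and $\chi(b_0,b_N,\dots,b_{nN};\bar a^{(k)})$ holds for all even $k$. If $N$ is large enough, it therefore holds for some odd $k$. But for odd $k$ the tuple $y=c$ shows that $\delta$ fails, whatever the choice of $u_1,u_3,\dots,u_{2n-1}$. This contradiction completes the induction. By Lemma~\ref{bounded}, $\mathcal{S}$ is NIP. \hfill$\Box$

\section{Further observations}

\begin{remark}
The classification of strongly NIP full presentations in \cite{MT} can be read off from Theorem~\ref{main}. If the presentation is full, the preimages of the maximal open subgroups of $A\times B$ are uniformly definable. By Fact~\ref{mt}(i), $A\times B$ then has finite Frattini quotient. So it is finitely generated and involves only finitely many primes, and it can be absorbed into the analytic factors.
\end{remark}

\begin{remark}\label{open}
A virtually abelian group satisfying Theorem~\ref{main}(1) need not itself have a strong presentation. Let $V=\F_2[[t]]^\omega$, which as a profinite group is $\F_2^\omega$. Let $G=(V\times V)\rtimes\langle a,b\rangle$, where $a$ and $b$ are the commuting involutions
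$$a(x,y)=(x,y+x),\qquad b(x,y)=(x,y+tx).$$
In any presentation the open subgroup $V\times V$ is definable. Hence so is $\{((a-1)z,(b-1)z):z\in V\times V\}$, which is the graph of multiplication by $t$ on $0\times V$. The subgroups $0\times t^nV$ violate Lemma~\ref{chain}.
\end{remark}

Theorems~\ref{fg} and~\ref{wreath} show that, without fullness, NIP and strong NIP differ already for finitely generated pro-$p$ groups. We have not classified the groups with an NIP presentation; Theorem~\ref{pronil} gives only a necessary condition. We also leave open the following two questions.

\begin{question}
Does Theorem~\ref{main} remain true with `strong' in place of `strongly NIP'?
\end{question}

Theorem~\ref{fg} answers this for finitely generated pro-$p$ groups. In general our proof uses NIP in Sections 3 and 4.

\begin{question}
If a finitely generated pro-$p$ group has finite dp-rank in the pure language of groups, must it be $p$-adic analytic?
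\end{question}

\end{document}
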